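# On the Dimensionality Induced by Entourage Sequences over Finite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract**
Stuckey obtained metrics over finite groups from entourage sequences and found a few groups whose graphs embed in E⁴. We find all such groups, for sequences of maximal length built from smallest entourages and for embeddings that respect the group symmetry. There are exactly 33 nontrivial ones, the largest being D₃ × D₃, and we give the least dimension for each. For abelian groups we decide embeddability and compute the least dimension with no restriction on its size. We also prove that each dimension admits only finitely many groups, whether or not the entourages are smallest. Contrary to earlier statements, Z₇ embeds in E⁴ and Q₈ embeds in E⁵.

## 1. INTRODUCTION

Pregeometry seeks to derive metric and dimension from more primitive structure (Wheeler, 1980). Nagels (1985) and Antonsen (1994) used large random graphs for this purpose, and Bergliaffa *et al.* (1998) used uniform spaces. Stuckey & Silberstein (2000) computed a metric over the groups Z₂ × … × Z₂ from a sequence of entourages. Stuckey (2001, 2002) then inferred a graph from such a metric and took its embedding dimension as the dimension of a microscopic spacetime neighborhood. The 2002 paper treats nine groups individually. We know of no later general result about this dimension.

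A general result requires two conventions, made precise in section 2.

First, a *fine* sequence is one of maximal length in which no entourage can be shrunk. Every sequence displayed by Stuckey (2002) is built from smallest entourages in this way, although those for Z₂ × Z₄, D₄, Z₈ and Z₂² × Z₄ fall one short of maximal length.

Second, embeddings are *symmetric* (cf. Winter, 2020), meaning that the group acts on them by isometries. Some such condition is needed. Stuckey's two tetrahedra for Z₂ × Z₄ could otherwise be placed in E³, one a translate of the other.

Let δ(G) be the least dimension in which some fine sequence over G embeds, with δ(G) = ∞ if there is none. Write Ω(m) for the number of prime factors of m, counted with multiplicity, and Ω(G) for Ω(|G|). The dihedral group D_m has order 2m.

**Theorem 1.** *The nontrivial finite groups with δ ≤ 4 are exactly the following.*

| δ | abelian | nonabelian |
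|---|---|---|
| 1 | Z₂ | |
| 2 | Z₃, Z₄, Z₅, Z₂² | D₃ |
| 3 | Z₆, Z₈, Z₁₀, Z₂³ | D₄, D₅, D₆ |
| 4 | Z₇, Z₉, Z₁₁, Z₁₃, Z₁₅, Z₃², Z₂×Z₄, Z₂×Z₆, Z₂×Z₁₀, Z₂⁴ | D₉, D₁₀, D₁₅, Z₃²⋊Z₂, Z₃⋊D₄, D₃×Z₃, D₃×Z₅, D₃×Z₂², D₄×Z₂, D₃×D₃ |

Here Z₂ acts on Z₃² by inversion, and D₄ acts on Z₃ with kernel Z₂².

**Theorem 2.** *Let G be a nontrivial abelian group, and let |G/G²| = 2^r. Then δ(G) is finite if and only if |G| = 2^a 3^b q with q ∈ {1, 5, 7, 11, 13}. In that case*

δ(G) = 2Ω(G) − r *for q ≤ 5,*  δ(G) = 2Ω(G) − r + 2 *for q ≥ 7,*

*except that δ(Z₄) = 2 and δ(Z_{2^a}) = 2a − 3 for a ≥ 3.*

**Theorem 3.** *Suppose that any entourage sequence of length L over G embeds in E^d, and that G has an abelian normal subgroup of index J. Then L ≤ 15(d + 2 log₂ J) + 2. If the sequence has maximal length, then log |G| = O(d log d). If it is fine, then L ≤ 4d and |G| ≤ 81^d J.*

## 2. ENTOURAGE SEQUENCES, METRIC AND EMBEDDING

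### 2.1 Definitions

A symmetric set B containing the identity e gives the entourage {(x, y) : xy⁻¹ ∈ B}, and entourages multiply as these sets do. An *entourage sequence of length L* is thus a chain of symmetric sets

{e} = B₀ ⊊ B₁ ⊊ … ⊊ B_L = G, with B_k³ ⊂ B_{k+1}.

Give x ∈ B_k ∖ B_{k−1} the weight w(x) = 2^{k−1}. The distance from x to y is the least total weight of a word for xy⁻¹. Up to scale this is the metric that Stuckey takes from Engelking (1989). For groups the construction goes back to Birkhoff and Kakutani.

Call x ≠ e a *link* if no word for x with two or more nonidentity letters has weight at most w(x). The edges of the graph are the pairs (x, y) for which xy⁻¹ is a link, that is, the pairs with no point metrically between them. Every x is a product of links of total weight at most w(x).

An *embedding* is an orthogonal action of G on a Euclidean space V together with a vector v such that f(x) = ‖xv − v‖ is positive for x ≠ e and equals w(x) on links. The point x is placed at x⁻¹v, and edges may cross. By the triangle inequality, f ≤ w everywhere.

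A sequence is *tight* if each set is as small as its predecessor permits. That is, B_{k+1} = B_k ∪ {g, g⁻¹} for some g when B_k is a subgroup, and B_{k+1} = B_k³ otherwise. A tight sequence therefore passes through subgroups 1 = H₀ < H₁ < … < H_s = G.

We call the passage from one subgroup H to the next subgroup K = ⟨H, g⟩ a *run*. It consists of the sets S, S³, S⁹, …, K, where S = H ∪ {g, g⁻¹}. If ℓ is the least integer with S^ℓ = K, the run has length

n = 1 + ⌈log₃ ℓ⌉.

Let L(G) be the maximal length of a sequence over G. A *fine* sequence is a tight sequence of length L(G).

**Lemma 1.** *Every sequence of length L(G) contains a fine sequence term by term.*

*Proof.* Suppose B_a = H is a proper subgroup. Choose g ∈ B_{a+1} ∖ H and form the run from H to K = ⟨H, g⟩. Let b be least with K ⊂ B_b, so that b ≤ a + n. Replace B_{a+1}, …, B_{b−1} by this run, and keep B_b if it differs from K. The result is a longer sequence unless b = a + n and B_b = K. So both equalities hold and the replacement only shrinks terms. Now continue from B_b. ∎

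In a fine sequence, the part ending at H_i is fine for H_i and has the same links in H_i. Also, no run can be replaced by a longer succession of runs.

### 2.2 The length of a run

Put m = |K : H|, and let Y = H ∪ HgH ∪ Hg⁻¹H. Let Γ be the graph on the m cosets in which xH and yH are adjacent when x⁻¹y ∈ Y ∖ H. It is connected, and K is transitive on its vertices and edges. Let N ≤ H be the kernel of this action.

If Γ has degree k and diameter Δ, then ℓ ≤ 2Δ + 1. The connectivity of a connected edge-transitive graph equals its minimum degree (Watkins, 1970), so Menger's theorem gives m ≥ 2 + k(Δ − 1).

*When discussing one run, we rescale so that g has weight 1.* The elements of H then have weight at most ½, and those of S³, S⁹ and S²⁷ have weight at most 2, 4 and 8. A word of weight at most 2 with several letters either has at most one letter outside H, or consists of two letters g^{±1}. Hence

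(1) the links of weight 1 are g^{±1}, and the links of weight 2 in K form the set S³ ∖ (Y ∪ {g², g⁻²}).

**Lemma 2.**

(a) *We have n ≥ 2 unless (H, K) is (1, Z₂), (1, Z₃) or (Z₂, Z₄). If Γ is complete, as it is for m ≤ 3, then n ≤ 2 and g^{±1} are the only links in K ∖ H.*

(b) *We have n < 2 + log₃ m. If n ≥ 4 and Γ is not a cycle, then m ≥ 14 and m ≠ 15.*

(c) *If H ≠ 1 and Γ is a cycle with m ≥ 7, then n ≥ 3.*

*Proof.* (a) The equality n = 1 means K = S, which leaves the three cases named. If Γ is complete, then K = Y ⊂ S³ and (1) applies.

(b) For n ≥ 2 we have 2Δ ≥ ℓ − 1 ≥ 3^{n−2}. Parity makes this strict, and m ≥ 2Δ. If n ≥ 4, then Δ ≥ 5 and m ≥ 2 + 4k. Here k ≥ 3, and k is even when m is odd.

(c) The two cosets at distance 3 from H contain at least four elements. Of these, only g^{±3} can lie in S³. ∎

Any chain of subgroups refines to a chain of runs. So by (a),

(2) a chain of j steps from 1 to G gives L(G) ≥ 2j − 2, and gives L(G) ≥ 2j − 1 if its steps have prime index and it does not begin 1 < Z₂ < Z₄.

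A first run, from 1 to Z_m, has ℓ = ⌊m/2⌋. Its length is 1 for m = 2, 3, is 2 for 4 ≤ m ≤ 7, and is 3 for 8 ≤ m ≤ 19.

**Lemma 3.** *Let |G| = 2^a 3^b q > 1. If q = 1, then L(G) ≤ 2(a + b) − 1. A tight sequence attaining this bound has first index 2, 3 or 9, and its later runs have index 2 or 3 and length 2. If q ∈ {5, 7, 11, 13}, then L(G) ≤ L(Z_q) + 2(a + b).*

*Proof.* By Lemma 2(b), a run of index m = 2^i 3^j has n ≤ 1 + Ω(m) ≤ 2Ω(m). The second inequality is strict unless m is prime. If the run is the first, then n ≤ 2Ω(m) − 1, with equality only for m = 2, 3, 9. This settles q = 1.

For q > 1 we have q < 3^{L(Z_q)}. So the run of index qm′ has n ≤ L(Z_q) + 1 + Ω(m′), which is at most L(Z_q) + 2Ω(m′) if m′ > 1. If m′ = 1, either this run is first and n = L(Z_q), or the first run saves the extra unit. ∎

In particular, a cyclic or generalized quaternion group of order 2^a ≥ 4 has L = 2a − 2.

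### 2.3 The geometry of a run

Fix an embedding of a tight sequence. For a subgroup M, let V^M be its fixed space and c_M the centroid of Mv. Put u_M = v − c_M, and let E(M) be the span of Mu_M. Then E(M) is orthogonal to V^M. Also ‖u_M‖² is half the mean of f² over M, so

(3) ‖u_M‖² < 1/8 whenever M ≤ H.

**Lemma 4.** *In each run, c_H is not fixed by K. Hence V^H ⊋ V^K and dim E(H) < dim E(K).*

*Proof.* Otherwise 1 = f(g) ≤ 2‖u_H‖ < 1. The nonzero vector c_H − c_K lies in E(K) and is orthogonal to E(H). ∎

For small indices there is a converse.

**Lemma 5.** *Suppose all runs after H_j have index 2 or 3. Let G act orthogonally on V so that some H_j-orbit embeds the sequence up to H_j, and so that V^{H_j} ⊋ … ⊋ V^{H_s}. Then the whole sequence embeds in V.*

*Proof.* Given an embedding of H, choose c ∈ V^H ∖ V^K and put v = u_H + λc. This leaves f unchanged on H. By (3), f(g) < 1 at λ = 0, and f(g) tends to infinity with λ. Choose λ with f(g) = 1. By Lemma 2(a), all links now have the correct length.

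Suppose an element of K ∖ H fixed v. Then th′v = hv for some t = g^{±1} and h, h′ ∈ H. The point hv would lie within ½ of both v and tv, and so would be their midpoint. This is impossible, since all three points lie on a sphere. ∎

Our obstructions come from two classical inequalities, valid for any four points of Euclidean space:

AC·BD ≤ AB·CD + BC·DA (Ptolemy),

AC² + BD² ≤ AB² + BC² + CD² + DA² (quadrilateral).

Given a word, let p_i be the image of v under its first i letters.

**Lemma 6.** *Every embedded run has n ≤ 4. Moreover f(g²)² ≤ 3, f(g⁷) < 4, and f(ghghghg) < 4 for all h ∈ H.*

*Proof.* Consider a word with several letters and weight at most 8. If no letter is in H, its product lies in S¹⁸. Otherwise the letters outside H have total weight at most 7. Merging adjacent letters from H, we see that the product then lies in S¹⁷, the extreme case being 9 + 3 + 1 with four letters from H. So all elements of S²⁷ ∖ S¹⁸ are links of weight 8.

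If ℓ ≥ 27, take a shortest word in S for an element that needs 27 letters. Then p₀p₁₉ = p₈p₂₇ = 8, so p₀p₁₈ and p₉p₂₇ are at least 7. Ptolemy's inequality for p₀, p₉, p₁₈, p₂₇ gives 49 ≤ 4·4 + 4·8, which is false. Hence n ≤ 4.

Next write f_i = f(g^i), so that f₁ = 1, f₃ ≤ 2 and f₉ ≤ 4. Ptolemy's inequality at the exponents (0,1,2,3), (0,3,6,9) and (0,2,7,9) gives

f₂² ≤ 3, f₆² ≤ 12, f₇² ≤ 3 + 4f₅.

The quadrilateral inequality at (0,1,7,6) gives f₇² + f₅² ≤ 26. If f₇ ≥ 4, then f₅ ≥ 13/4 and f₇² + f₅² > 26, a contradiction.

Finally use the word ghghghghg. The quadrilateral inequality for p₀, p₂, p₅, p₃ gives (p₀p₅)² + 1 ≤ 2(3/2)² + 2·2². So p₂p₇ = p₀p₅ < 3.4. Ptolemy's inequality for p₀, p₂, p₇, p₉ then gives (p₀p₇)² < 9/4 + 4(3.4) < 16. ∎

**Lemma 7.** *Suppose Γ is a cycle with m ≥ 4 in an embedded run. Then one of the following holds.*

(i) *H = 1 and m ≤ 13.*

(ii) *H = Z₂ and K = Z₈.*

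(iii) *K/N = D_m with m ≤ 7, the element g acts as a reflection, and f = 2 on gsgN for s ∈ H ∖ N. If m = 7, then N ≠ 1.*

*Proof.* Suppose H = 1 and m ≥ 14. A word with several letters and weight at most 4 lies in S⁶. So g⁷ is a link of weight 4, contrary to Lemma 6.

Now let H ≠ 1. Since N is normal in K, we have

(4) f(x)² = f′(x)² + ‖xu_N − u_N‖², where f′(x) = ‖xc_N − c_N‖.

The function f′ depends only on xN. By (3), the last term is less than ½.

*Suppose g rotates the cycle by one step.* If H = N, then f(g²h)² < 3 + ½ for every h ∈ H, so no g²h is a link of weight 2. By (1), g²H = {g², g⁻²}, which is case (ii).

If instead there is s ∈ H ∖ N, then g²s and g⁻²s are links of weight 2. The quadrilateral inequality for c_N, sc_N, g²sc_N, g²c_N gives

f′(g²s)² + f′(g⁻²s)² ≤ 2f′(g²)² + 2f′(s)² ≤ 6.5.

By (4) the left side exceeds 7, a contradiction.

*Suppose g is the reflection i ↦ 1 − i*, where H is the vertex 0. Transitivity provides s ∈ H acting as i ↦ −i. By (1), the links of weight 2 are the elements of gsgN.

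Suppose m ≥ 7. The element x = gsgsgsg sends 0 to 4, and so has weight 4. Consider a word of several links with weight at most 4. If it has a letter in H, it moves 0 by at most 3. If it has none, two adjacent g's cancel modulo N and it moves 0 by at most 2. Hence x is a link when m ≥ 8.

If m = 7 and N = 1, then s has weight ½. A word of the above kind that moves 0 by 3 has weight 3 outside H and at most two letters s. Spelled out in s and g it has at most six letters, whereas x needs seven. So again x is a link.

In both cases f(x) = 4, contrary to Lemma 6. ∎

Case (ii) never occurs in a fine sequence, because it reaches Z₈ with length 3 < L(Z₈). Similarly, by (2), a single run is not fine for Z₆, Z₈, Z₁₀ or Z₁₂. So the first index of an embedded fine sequence is one of

(5) 2, 3, 4, 5, 7, 9, 11, 13.

## 3. METRIC AND DIMENSIONALITY OVER ABELIAN GROUPS

We begin with the first runs in (5). For Z₂, Z₃, Z₄ and Z₅ the only links are g^{±1}, so a segment or a regular polygon is an embedding.

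For m = 7, 9, 11, 13 the links are g^{±1} and g^{±3}, and we need f(g³)/f(g) = 2. In a plane that g rotates by θ, this ratio is |1 + 2 cos θ|. It exceeds 2 for θ = 2π/m and is less than 2 for θ = 2π⌊m/2⌋/m. By continuity, some vector in the sum of these two planes has ratio 2. Its component in the first plane is nonzero, so its orbit is an embedding in E⁴.

One plane does not suffice, because cos θ = ½ is impossible for odd m. As dim E(Z_m) is even, it is at least 4.

*Proof of Theorem 2.* Take an embedded fine sequence over an abelian group. In each run with m ≥ 4, the graph Γ is a cycle and g rotates it. By Lemma 7, every run after the first has index 2 or 3. With (5), this gives |G| = 2^a 3^b q, and shows that the first index is q if q > 1.

The quotients V^{H_{i−1}}/V^{H_i} are nonzero G-modules by Lemma 4. One of them can be a line only if H_iG² ≠ H_{i−1}G², and this happens for at most r values of i. Hence dim V ≥ 2s − r, and we may add 2 if the first index is at least 7.

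We have s = Ω(G) unless the first index is 4 or 9, in which case s = Ω(G) − 1. For index 9, the added 2 restores the bound 2Ω(G) − r. Index 4 gives a sequence of length at most 2Ω(G) − 2. By (2), this is maximal only if G contains neither Z₃ nor Z₂², that is, only if G = Z_{2^a}. There the bound is 2a − 3, and Z₄ plainly needs a plane. This proves all the lower bounds.

For the upper bounds, choose a chain of subgroups as follows.

- Begin with Z_q if q > 1.
- Otherwise begin with Z₃ if b > 0.
- Otherwise begin with Z₂ < Z₂² if G is not cyclic.
- Otherwise begin with Z₄, unless G = Z₂.

Continue with prime indices. By Lemma 3 and the remark following it, the resulting tight sequence is fine.

For each run of index 2 or 3, choose a character of G that is trivial on H_{i−1} but not on H_i. It can be chosen real, giving a line, whenever H_iG² ≠ H_{i−1}G². Otherwise it gives a plane. For a first run of larger index, extend to G the one or two characters used above. Lemma 5 embeds G in the sum of these lines and planes, whose dimension is the stated one. ∎

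The formula gives the abelian column of Theorem 1. It agrees with the dimensions 2, 3, 3, 4 and 5 that Stuckey reports for Z₅, Z₆, Z₈, Z₂ × Z₄ and Z₂² × Z₄.

## 4. OTHER GROUPS

### 4.1 Embeddings

Each chain below is fine by Lemma 3, and Lemma 5 applies to it. A "D_m-plane" is the standard representation of a quotient isomorphic to D_m. A "line" is the sign character of the last step, or of D₄/Z₂² in the last row.

| G | V | chain | dimensions of fixed spaces |
|---|---|---|---|
| D₃ | D₃-plane | 1, Z₂, G | 2, 1, 0 |
| D₄ | D₄-plane ⊕ line | 1, Z₂, Z₂², G | 3, 2, 1, 0 |
| D₅ | D₅-plane ⊕ line | 1, Z₅, G | 3, 1, 0 |
| D₉ | D₉-plane ⊕ D₃-plane | 1, Z₂, D₃, G | 4, 2, 1, 0 |
| Z₃²⋊Z₂ | two distinct D₃-planes | 1, Z₂, D₃, G | 4, 2, 1, 0 |
| D₁₅ | D₅-plane ⊕ D₃-plane | 1, Z₅, D₅, G | 4, 2, 1, 0 |
| Z₃⋊D₄ | D₄-plane ⊕ D₃-plane | 1, Z₂, Z₂², D₄, G | 4, 3, 2, 1, 0 |

In each row the subgroup Z₂ is noncentral. (The last row uses no separate line. The character of D₄/Z₂² occurs inside its D₃-plane.)

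A direct factor Z₂, Z₃ or D₃ can be appended to any of these chains, or to that of Z₅, at a cost of 1, 2 or 2 dimensions. The chain remains fine by Lemma 3. This supplies the other nonabelian entries of Theorem 1, including D₆ = D₃ × Z₂ and D₁₀ = D₅ × Z₂. It also shows that D₃^k embeds in E^{2k}.

The fine chain 1 < Z₄ < Q₈ embeds in the quaternions plus a line. So Theorem 1 will give δ(Q₈) = 5.

### 4.2 The last run

We prove that the list is complete by induction on d ≤ 4. Let a fine sequence over K embed in V = E(K), of dimension d, with the origin at the centroid. Let H < K be its last run.

If H = 1, then K is cyclic and Theorem 2 applies. Otherwise, by Lemma 4 and induction, H is one of the 13 groups with δ ≤ 3. Their maximal lengths are:

| L(H) | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| H | Z₂, Z₃ | Z₄, Z₅ | Z₂², Z₆, D₃ | Z₈, Z₁₀, D₅ | Z₂³, D₄, D₆ |

Put ε(H) = 2Ω(H) − L(H). This is 0 for Z₅, Z₁₀ and D₅, is 2 for Z₄ and Z₈, and is 1 otherwise. Only Z₄ and Z₈ have a quotient Z₄. We shall repeatedly use

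L(K) = L(H) + n, with n ≤ 4.

**Proposition.** *Either m ≤ 3, or K = D₅ and d ≥ 3, or K = D₁₀ and d = 4.*

*Proof when Γ is a cycle with m ≥ 4.* We are in case (iii) of Lemma 7, so ℓ ≤ 7 and n ≤ 3. If m = 4 or 6, there is an intermediate subgroup, which is Z₂² if H = Z₂ and has index 2 over H in general. Passing through it gives length at least 4. So m = 5 or 7.

Suppose s and g act on a plane as reflections whose mirrors meet at an acute angle φ. Reflecting the normal of s in the mirror of g shows that the displacements of any point satisfy

(6) f′(gsg) = |2 cos φ · f′(g) ± f′(s)|.

If N = 1, then K = D₅. A planar embedding would require 2 = |2 cos φ ± ½| with φ = π/5 or 2π/5. These cosines are irrational, so d ≥ 3.

Now let N ≠ 1. Both f and f′ are constant on gsgN. By (4), ⟨gsgxu_N, u_N⟩ is then independent of x ∈ N, and so equals its mean, which is zero. Thus u_N is orthogonal to gsgE(N), and

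dim (V^N)^⊥ ≥ 1 + dim E(N) ≥ 2.

The space V^N contains the span of Kc_H, which is a nonzero sum of planes because m is odd. Hence d = 4, V^N is a plane, dim E(N) = 1 and |N| = 2.

So K has order 4m and a normal subgroup Z_m. A chain beginning with Z_m gives L(K) ≥ 6. This forces H = Z₂² and K = D_{2m}.

It remains to exclude m = 7. The links of H have weights 1/8 and 1/4, so ‖u_N‖ ≤ 3/16. Since f′(gsg)² = 4 − 2‖u_N‖², we have

1.98 < f′(gsg) < 2.

If the link of weight 1/8 lies outside N, then (6) gives f′(gsg) ≤ 1/8 + 2 cos(π/7) < 1.93, a contradiction.

Otherwise ‖u_N‖ = 1/16, and (4) gives √3/8 ≤ f′(s) ≤ 1/4 and √63/8 ≤ f′(g) ≤ 1. With φ = π/7 and the plus sign, (6) is at least 0.2165 + 1.8019 × 0.9921 > 2. With any other choice it is less than 1.81. Both are contradictions.

*Proof when m ≥ 4 and Γ is not a cycle.* We show that this case cannot occur.

Recall that SO(4)/{±1} ≅ SO(3) × SO(3), and that the finite subgroups of SO(3) are the cyclic and dihedral groups, A₄, S₄ and A₅ (Conway & Smith, 2003). Two consequences follow for K ⊂ O(4).

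- Its Sylow p-subgroup is abelian and normal for p ≥ 7, and also for p = 5 if K is solvable.
- Its composition factors are cyclic or A₅. Refining A₅ by 1 < Z₂ < Z₂² < A₄ < A₅, we get a chain with prime indices through any subnormal subgroup. In particular L(K) ≥ 2Ω(K) − 2.

*Step 1: no prime p ≥ 7 divides |K|.* Let P be the Sylow p-subgroup, and note that p does not divide |H|. If |P| > p, a chain beginning inside P gives L(K) ≥ 2 + 3 + 2Ω(H) by Lemma 2(c). This exceeds L(H) + 4, so |P| = p.

At most four nontrivial characters of P occur in the complexification of V. They are permuted by H and by inversion. So H acts on P through a cyclic group of order 1, 2 or 4.

If the order is 4, then p ≥ 13 and ε(H) = 2. A chain beginning with P then gives L(K) ≥ 3 + 2Ω(H) = L(H) + 5, which is too large.

Otherwise HP acts on the p cosets of H as Z_p or D_p, and any run from H to HP has a cycle as its graph. Its length is at least 3, which leaves no room for a further run. So K = HP and Γ is a cycle, contrary to assumption.

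*Step 2: K is solvable.* Suppose not. Since L(K) ≤ 9, we have Ω(K) ≤ 5. So K is A₅ or SL₂(5), or it contains A₅ with prime index. We apply Lemma 2(b) in each case.

- If K = A₅, then L(K) ≥ 7. So H is Z₂², D₃ or D₅, with m = 15, 10 or 6, and therefore n ≤ 3. This leaves H = D₅. But then Γ is complete and L(H) + n = 6.
- If K = SL₂(5), then L(K) ≥ 8, so H = Z₁₀. Now m = 12 and n ≤ 3, which is too small.
- In the remaining case L(K) ≥ 9, so n = 4 and H is Z₂³, D₄ or D₆. None of these lies in A₅ × Z_p for odd p. So |K| = 120 and m is 10 or 15, contrary to n = 4.

*Step 3: L(K) ≥ 2Ω(K) − 1.* Let F be the Fitting subgroup of K. If F contains Z₂² or a nontrivial element of odd order, begin the chain there and apply (2).

Otherwise F is a cyclic or generalized quaternion 2-group. The group K/F embeds in Out(F), which is a 2-group unless F = Q₈. So either K = F, or F = Q₈ and K/F is Z₃ or D₃.

A cyclic K would make Γ a cycle. Hence F contains Q₈, whose involution must act as −I in dimension four. Since H fixes c_H ≠ 0, it meets F trivially and embeds in K/F. If |K| = 24, then L(H) + 4 = 5, while L(K) ≥ 6. If |K| = 48, then L(H) + 4 ≤ 7, while L(K) ≥ 8. Both are impossible.

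*Step 4.* Step 3 says that

(7) 2Ω(m) ≤ n + 1 − ε(H).

If m = 4 or 5, then Γ is complete and n = 2. For m = 4 this violates (7). For m = 5 the group K/N must be the affine group of order 20. Then ε(H) = 2, which also violates (7). So m ≥ 6, and Step 1 and (7) give Ω(m) = 2 and n ≥ 3 + ε(H).

If n = 3, then H is Z₅, Z₁₀ or D₅. It is maximal in K, since otherwise two runs would give length at least 4. As K is solvable, m = p² with p = 3 or 5, and H acts irreducibly on Z_p². But the normal subgroup Z₅ of H acts trivially on such a module, and the quotient has order at most 2. This is a contradiction.

If n = 4, then m = 25 by Lemma 2(b), and ε(H) ≤ 1. The abelian normal Sylow 5-subgroup is transitive on Γ, so Γ is a Cayley graph of Z₅² or Z₂₅. In the first case Δ ≤ 4, whereas n = 4 requires Δ ≥ 5. In the second, H acts on Z₂₅ through a cyclic group of order dividing 4. The order is not 4, since ε(H) ≤ 1. So Γ is a cycle, a final contradiction. ∎

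### 4.3 Completion of the list

We may now assume that K is nonabelian and m ≤ 3, so that n ≤ 2. Let U be the span of Kc_H, and put W = U^⊥.

If m = 2, then U is a line with kernel H, and E(H) ⊂ W. So either K acts faithfully on W or K = H × Z₂. If m = 3, then U is a plane on which K acts as Z₃ or D₃.

We carry one further statement through the induction.

(∗) *If d = 3 and K is D₄ or D₆, then V is the sum of an irreducible plane and a line, and the character of the line is nontrivial on the cyclic subgroup of index 2.*

**d ≤ 2.** Here H = Z₂, so K = D₃ and d = 2.

**d = 3.** Here δ(H) ≤ 2. If m = 2, then K is D₃, D₄, D₅ or D₆, since Q₈ does not act faithfully on E³. For K = D₄, the value L(K) = 5 forces H = Z₂². For K = D₆ we have H = D₃. In both cases U is the line required by (∗).

If m = 3, then K ⊂ O(1) × D₃, so K is D₃ or D₆. In the latter case the centre acts nontrivially on W, and (∗) holds again.

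**d = 4 and m = 3.** Now K ⊂ O(2) × O(2), so its Sylow 3-subgroup P is normal.

- If |H| is 2, 3, 5 or 6, then K is D₃ or one of the three nonabelian groups of order 18. All are listed.
- If H is Z₄ or Z₈, a chain beginning with P gives L(K) ≥ L(H) + 3, which is impossible.
- If H is Z₂² or Z₂³, then K is D₆ or D₃ × Z₂².

The remaining groups H have dim E(H) = 3, so they fix only a line of V. Therefore K acts on U as D₃, and H acts on U as 1 ⊕ χ, where χ is a nontrivial character occurring in E(H).

- If |H| = 10, then K has order 30 and a quotient D₃. So K is D₃ × Z₅ or D₁₅.
- If H = D₄, then it acts on P through χ, whose kernel is Z₂² by (∗). So K = Z₃⋊D₄.
- If H = D₆, then its Sylow 2-subgroup acts on P/(P ∩ H) through χ, and on P ∩ H through the character with kernel Z₆. These characters differ by (∗). So P is the direct product of the two eigenspaces, and K = D₃ × D₃.

**d = 4 and m = 2.** The nonabelian groups H × Z₂ are all listed. Otherwise K ⊂ O(3), so K is isomorphic to a rotation group or to the product of one with Z₂. The only such nonabelian groups of order 2|H| missing from the list are A₄, S₄, A₄ × Z₂, D₈ and D₁₂.

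The first three have no subgroup of index 2 among our 13 groups. For D₈, the choice H = Z₈ fails because L(D₈) = 7 > L(Z₈) + 2.

There remain D₄ < D₈ and D₆ < D₁₂. In both cases W = E(H) splits under K into a plane and a line. The cyclic subgroup of index 2 in H consists of squares of elements of K, so it acts trivially on that line. This contradicts (∗).

Thus every group embedded in dimension d ≤ 4 appears in the first d rows of the table. Together with sections 3 and 4.1, this proves Theorem 1. ∎

### 4.4 Finiteness in every dimension

*Proof of Theorem 3.* Put w_k = 2^{k−1}, and put B_k = G for k > L.

We first note that a word of weight at most w_k has its product in B_k. This follows by induction on k. A word with several letters splits into a middle letter in B_{k−1} and two parts of weight at most w_{k−1}.

Next, any three consecutive levels k + 1, k + 2, k + 3 ≤ L contain a link. For k = 0 this is clear. Suppose it fails for some k ≥ 1. Each element of B_{k+2} is then a word in B_k of weight at most 4w_k. Cut this word greedily into pieces of weight at most w_k. Consecutive pieces together weigh more than w_k, so there are at most seven. Hence B_k⁹ ⊂ B_{k+2} ⊂ B_k⁷, and B_{k+2} is the subgroup generated by B_k. This subgroup also contains B_{k+3}, a contradiction.

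Choose a link from each triple of levels 15i + 1, 15i + 2, 15i + 3. This gives at least (L − 2)/15 links, at levels at least 13 apart.

Let A be the abelian normal subgroup. The distinct images of the B_k form an entourage sequence over G/A. By Lemmas 1 and 2(b), its length is at most 2 log₂ J. Discard the chosen links at levels where the image grows. We show that at most d links remain, using the familiar fact that powers of a small rotation grow linearly.

A remaining link, at level k, can be written ah with a ∈ A and h ∈ B_{k−1}. Then a ∈ B_{k+1} and a⁷²⁹ ∈ B_{k+7}, so

w_k/2 ≤ f(a) ≤ 2w_k, f(a⁷²⁹) ≤ 128w_k.

Decompose v over ℂ into components v_χ indexed by the characters of A. At most d of them are nonzero, and

f(a)² = Σ |χ(a) − 1|² ‖v_χ‖².

If |arg χ(a)| ≤ π/729, then |χ(a)⁷²⁹ − 1| ≥ 464 |χ(a) − 1|. Such characters therefore contribute less than w_k²/8 to f(a)². The other characters form a set X_k on which 2/729 ≤ |χ(a) − 1| ≤ 2. It follows that

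w_k²/32 < Σ_{χ ∈ X_k} ‖v_χ‖² ≤ 729² w_k².

The corresponding sums for all earlier remaining levels total at most (4/3)·729²·4⁻¹³ w_k², which is less than w_k²/32. So X_k contains a character with v_χ ≠ 0 that belongs to no earlier set. Hence at most d links remain, and L ≤ 15(d + 2 log₂ J) + 2.

Suppose now that the sequence has maximal length. A run of prime index p in an abelian group has ℓ ≥ ⌊p/2⌋, and so has length at least log₃ p. Thus L ≥ L(A) ≥ log₃ |A|, and |G| ≤ 3^L J.

By Jordan's theorem in the form of Collins (2007), a finite subgroup of GL_d(ℂ) with d ≥ 71 has an abelian normal subgroup of index at most (d + 1)!. Smaller dimensions are covered by the case d = 71. This gives log |G| = O(d log d).

Finally, a fine sequence has at most d runs by Lemma 4, each of length at most 4 by Lemma 6. So L ≤ 4d and |G| ≤ 81^d J. ∎

## 5. BEARING ON PHYSICS

Stuckey proposed this construction for sets of low order. The results above show that low order is forced. A fine metric symmetrically embedded in E⁴ has at most 36 points. More generally, sequences of maximal length cannot approach a continuum in any fixed dimension, since only finitely many groups are available there.

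The dimension also carries arithmetic information. Over an abelian group it is determined by the order and the 2-rank, apart from the cyclic 2-groups. The fifth dimension in Stuckey's model of entanglement over Z₂² × Z₄ cannot be removed by a better choice of fine sequence. Our results concern Euclidean embeddings only and say nothing about Lorentzian signature.

## 6. CONCLUSION

We have replaced a collection of examples by a complete classification in dimensions up to four, an exact formula for abelian groups, and a finiteness theorem in every dimension.

Two questions remain open. Theorems 1 and 2 use smallest entourages. Theorem 3 shows that other sequences of maximal length can add only finitely many groups in each dimension, but we have not determined whether they add any in E⁴. Also, the largest order attainable in E^d is at least 6^{⌊d/2⌋}, by the groups D₃^k, and at most exp O(d log d). For fine sequences the lower bound is exact at d = 2 and d = 4, and we do not know whether it is exact for all even d.
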